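\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{(\thetheorem)}\ }

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Clgr}{\Cl_{\mathrm{gr}}}
\newcommand{\Mv}{M_{\mathrm v}}
\newcommand{\ks}{k_{\mathrm{sep}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{Class groups and factoriality of rings generated by
semiinvariants of group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
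\maketitle
\footnotetext[0]{2020 \textit{Mathematics Subject Classification}.
Primary 13A50, Secondary 13C20, 14L15.
Key Words and Phrases. semiinvariant, Krull domain, class group, UFD.}

\begin{abstract}
Let an affine algebraic group scheme $G$ over a field act on a Krull domain
$S$. We give generators for the graded class group of the ring of
semiinvariants, up to a quotient killed by an explicit integer, which is $1$
for smooth connected $G$. This turns a factoriality criterion of Hashimoto
into a necessary and sufficient one, with no hypothesis on finite generation
or on fields of fractions. The integer is optimal for every $G$: each abelian
group which it kills comes from an action of $G$ on a UFD. We determine the
group schemes for which Popov's theorem on factorial invariant subrings holds,
and answer a question of Hashimoto.
\end{abstract}

\section{Introduction}

We fix a field $k$ of characteristic exponent $p$ and an affine group scheme
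$G$ of finite type over $k$. We assume neither that $G$ is smooth nor that it
is connected. Its character group is written $X(G)$. For a $G$-algebra $S$,
the subalgebra spanned by the semiinvariants is written $S_G$, and $K$ stands
for the integral closure of $k$ in $S$.

Suppose that $k$ is algebraically closed, $G$ is smooth, $X(G)=0$, and $S$ is a
UFD. Popov \cite[p.~376]{Popov} observed that $S^G$ is then a UFD, provided that
$S^\times\subset S^G$, or that $G$ is connected and $S$ is finitely generated.
Hashimoto extended the second case as follows.

\begin{theorem}[{\cite[Theorem~4.25]{H}}]\label{H.thm}
Let $G$ be smooth and connected, acting on a normal domain $S$ of finite type
over $k$, and put $A=S_G$. Then $A$ is a UFD under the following conditions.
\begin{description}
\item[(i)] $X(G)=X(K\otimes G)$.
\item[(ii)] Every semiinvariant of the field $Q(S)$ belongs to $Q(A)$.
\item[(iii)] Some set $\Gamma$ of $G$-stable height one primes generates the
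same subgroup of $\Cl(S)$ as all such primes do, and $P\cap A$ is principal
whenever $P\in\Gamma$ and $P\cap A$ has height one.
\end{description}
\end{theorem}

He also asked whether the first case of Popov's theorem holds over an
arbitrary field \cite[Question~1.2]{H}. Our purpose is to find the form which
Theorem~\ref{H.thm} takes for arbitrary $G$ and an arbitrary Krull domain, and
to show that this form is optimal.

We need some notation. Assume that $K\subset S^G$; this is automatic in
the situations above (Lemma~\ref{K.lem}). For a subgroup $\Lambda$ of
$X(K\otimes G)$, let $A=S_\Lambda$ be the span of the semiinvariants with
weights in $\Lambda$. The choices $\Lambda=0$ and $\Lambda=X(G)$ give $S^G$ and
$S_G$. The graded class group $\Clgr(A)$ is the group of homogeneous divisors
modulo the divisors of homogeneous fractions. It equals $\Cl(A)$ if $\Lambda$
is torsion free. A \emph{$G$-prime divisor} of $S$ is a maximal member $P$ of
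the set of proper $G$-stable divisorial ideals. For smooth connected $G$, this
just means a $G$-stable height one prime. We call $P$ \emph{vertical} if
$P\cap A\ne0$. The vertical $G$-prime divisors generate a subgroup $\Mv$ of
$\Cl(S)$.

Let $m(G)$ be the number of connected components of $\bar k\otimes G$. Let
$G^\flat$ be the smallest closed subgroup scheme of $G$ with the same
underlying space as $G$. Let $q(G)$ be the least power $q$ of $p$ such that
$f^q=0$ for all $f$ in the ideal of $G^\flat$. Thus $q(G)=1$ if $G$ is smooth.
If $k$ is perfect, then $G^\flat=G_{\mathrm{red}}$ and $q(G)=q(G^\circ)$.
Finally, put $K'=K$ if $S$ is geometrically reduced over $K$, and $K'=\bar K$
otherwise.

\begin{trivlist}\item[\bf Theorem~\ref{main.thm}]\it
Let $S$ be a $G$-algebra which is a Krull domain with $K\subset S^G$, and let
$A=S_\Lambda$. Let $\Gamma$ be a set of vertical $G$-prime divisors whose classes
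generate $\Mv$. Let $C_\Gamma\subset\Clgr(A)$ be generated by those
$P\cap A$ $(P\in\Gamma)$ which are $G$-prime divisors of $A$. Put
$n=m(G)\,q(K'\otimes G^\circ)$. Then
\[
n\cdot(\Clgr(A)/C_\Gamma)\ \text{ is a subquotient of }\ X(K\otimes G)/\Lambda.
\]
If every unit of $S$ is a semiinvariant, this also holds with
$n=q(K'\otimes G)$.
\end{trivlist}

For smooth connected $G$ satisfying {\bf(i)}, we obtain $\Cl(S_G)=C_\Gamma$.
Hence condition {\bf(iii)}, stated for vertical primes only, is necessary and
sufficient for factoriality. Neither finite generation nor {\bf(ii)} is needed,
and Theorem~\ref{H.thm} is a special case (\ref{recover.par}). The restriction
to vertical primes matters, since Theorem~\ref{H.thm} becomes false if
{\bf(ii)} is simply deleted (\ref{SL2.par}). For smooth disconnected $G$, the
last sentence of the theorem answers Hashimoto's question affirmatively
(Corollary~\ref{question.cor}).

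If $S$ is a geometrically integral UFD, the theorem says that $n$ kills
$\Clgr(S_G)$. For every $k$ and every $G$, there is no other restriction.

\begin{trivlist}\item[\bf Theorem~\ref{range.thm}]\it
Let $\Theta$ be an abelian group killed by $m(G)q(G^\circ)$ {\rm(}resp.\ by
$q(G)${\rm)}. Then $\Theta\cong\Clgr(S_G)$ for an action of $G$ on a localization
$S$ of a polynomial ring {\rm(}resp.\ on a polynomial ring $S${\rm)} over $k$.
If $\Theta$ is finite, then $S$ can be taken finitely generated.
\end{trivlist}

We also determine the pairs $(G,\Lambda)$ such that $S_\Lambda$ is a UFD for
every geometrically integral UFD $S$ (Theorem~\ref{class.thm}), and we prove the
converse of Popov's theorem over any field (Corollary~\ref{converse.cor}).

One case is not completely settled. Let $G$ be non-smooth, and let $S$ fail to
be geometrically reduced over the imperfect field $K$. Our $n$ is then the best
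bound depending on $G$ alone, by Theorem~\ref{range.thm} over $\bar k$, and $K'$
cannot be replaced by $K$ (\ref{imperfect.par}). We do not determine the best
bound for each fixed $K$ in this case.

The closest earlier results are the following. For connected groups, Magid
\cite{Magid} and Waterhouse \cite{W} related $\Cl(S^G)$ to $\Cl(S)$, the
contracted divisors, and the characters of $G$; Waterhouse treats Krull domains
over any field. Our comparison of divisors follows their method, which also
belongs to the theory of Krull monoids \cite[\S2.4]{GHK}. We claim no novelty
for it in the case of invariants of smooth connected groups. Nakajima \cite{N}
makes a related comparison for abstract groups. Hashimoto \cite{H2} shows that
the class group of an invariant subring is a subquotient of the equivariant
class group, and deduces a finite generation theorem for smooth groups. For
finite groups and for derivations, the description of classes by cocycles is
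Samuel's descent theory \cite[Chapter~IV]{F}. Tange \cite{T} studies stable
principal ideals of a UFD under a group scheme.

Section~2 collects what we need on stable divisors. In section~3, we bound the
order of a cocycle modulo characters. Section~4 contains the main theorem, and
section~5 its optimality and the converse results. Section~6 consists of
examples.

\section{Preliminaries}

\para
Let $S$ be a $G$-algebra which is a Krull domain. We identify a divisor $D$ of
$S$ with the divisorial fractional ideal $\{x\mid \dv x\ge D\}\cup\{0\}$.
Put $\tilde S=S\otimes k[G]$. Let $\omega:S\to\tilde S$ be the coaction, and
$\iota(s)=s\otimes1$. These maps differ by an automorphism of $\tilde S$, so both
are flat and extend to maps $Q(S)\to Q(\tilde S)$. A nonzero fractional ideal
$I$ is \emph{stable} if $\omega(I)\tilde S=\iota(I)\tilde S$. For $I\subset S$
this means that $I$ is a $G$-submodule. For $f\in Q(S)^\times$, put
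$\partial f=\omega(f)/\iota(f)$. Then $\dv f$ is stable if and only if
$\partial f\in\tilde S^\times$. We call $f$ a semiinvariant of weight
$\chi\in X(G)$ if $\partial f=1\otimes\chi$. Such $f$ span the ring written
$Q_G(S)_G$ in \cite{H}.

\begin{lemma}[cf.~{\cite[Theorem~2]{T}}]\label{free.lem}
The stable divisors form a subgroup $\Div_G(S)$ of $\Div(S)$, closed under
$\inf$ and $\sup$. The $G$-prime divisors have pairwise disjoint supports, and
form a basis of $\Div_G(S)$.
\end{lemma}

\begin{proof}
Sums and products of stable fractional ideals are stable. So for the first
assertion it is enough to show that $S:I$ is stable if $I$ is. Since $S$ is
Krull, there are nonzero $x_1,\dots,x_r\in I$ with
$S:I=\bigcap_j x_j^{-1}S$. For $\phi=\omega$ or $\iota$, flatness gives
\[
\phi(S:I)\tilde S=\bigcap_j\phi(x_j)^{-1}\tilde S
\supset\tilde S:\phi(I)\tilde S\supset\phi(S:I)\tilde S.
\]
Thus $\phi(S:I)\tilde S=\tilde S:\phi(I)\tilde S$, which is independent of $\phi$.

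The $G$-prime divisors are the minimal nonzero effective stable divisors. The
infimum of two distinct ones is therefore zero. By induction on the sum of the
coefficients, each effective stable divisor is a sum of $G$-prime divisors.
Finally, $D=\sup(D,0)-\sup(-D,0)$.
\end{proof}

We write $\Pi(S)$ for the set of $G$-prime divisors. If $\dv f$ is stable,
$v_P(f)$ denotes its coefficient at $P\in\Pi(S)$. For smooth connected $G$, the
largest stable ideal inside a prime is prime \cite[Lemma~2.15]{H}, so $\Pi(S)$
consists of the stable height one primes.

\para\label{A.par}
Let $\Lambda\subset X(G)$ be a subgroup, $A=S_\Lambda$, and $N$ the kernel of the
quotient map $G\to\Spec k\Lambda$. Then $A=S^N=S\cap Q(A)$, so $A$ is a Krull
domain. It is a $G$-algebra whose stable ideals are its nonzero homogeneous
ideals. Let $H^+$ be the monoid of nonzero homogeneous elements of $A$, and
$H\subset Q(A)^\times$ the group it generates. We have $H\cap S=H^+$. Define
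\[
\Clgr(A):=\Div_G(A)/\dv_A(H).
\]
If $\Lambda$ is torsion free, then $\Pi(A)$ is the set of homogeneous height one
primes, and $\Clgr(A)=\Cl(A)$ by \cite[(2.19), Lemma~2.20]{H}.

For $\fp\in\Pi(A)$ and $h\in H$, let $w_\fp(h)$ be the coefficient of $\fp$ in
$\dv_A h$. Let $D\in\Div_G(A)$. The ideal $\sup(0,-D)$ contains some
$a\in H^+$, and $D+\dv_A a$ is a homogeneous ideal. So the fractional ideal $D$
is generated by elements of $H$. Consequently:
\begin{equation}\label{approx.eq}
\text{given $D$ and $\fp$, some $h\in H$ has $\dv_Ah\ge D$, with equality at $\fp$.}
\end{equation}
In particular, $w_\fp:H\to\Z$ is surjective.

For $P\in\Pi(S)$, the ideal $P\cap A$ is spanned by the $a\in H^+$ with
$v_P(a)>0$. So $P$ is vertical if and only if $v_P(H)\neq0$. It also follows
that $P\cap A$ is prime when $\Lambda$ is torsion free. We say that $P$
\emph{lies over} $\fp\in\Pi(A)$ if $P\cap A=\fp$.

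\begin{lemma}\label{over.lem}
Let $\fp\in\Pi(A)$. The $P\in\Pi(S)$ lying over $\fp$ form a finite nonempty
set. For each of them, $v_P=e_Pw_\fp$ on $H$, with $e_P$ a positive integer.
\end{lemma}

\begin{proof}
Consider the following condition on a vertical $P$:
\[
(*)\qquad a\in H^+,\ w_\fp(a)=0\ \Longrightarrow\ v_P(a)=0.
\]
It holds if $P$ lies over $\fp$. Conversely, assume $(*)$, and let $y\in H$ with
$w_\fp(y)=0$. Applying (\ref{approx.eq}) to $\sup(0,-\dv_Ay)$, we get $a\in H^+$
with $ay\in H^+$ and $w_\fp(a)=0$. Hence $v_P(y)=v_P(ay)-v_P(a)=0$. So
$v_P=e_Pw_\fp$ for an integer $e_P$, which is positive as $P$ is vertical. In
particular, $P$ lies over $\fp$.

Take $x\in H$ with $w_\fp(x)=-1$. The $P$ with $v_P(x)<0$ are vertical and finite
in number. If none of them satisfied $(*)$, a product of powers of elements
violating $(*)$ would give $a\in H^+$ with $w_\fp(a)=0$ and $ax\in S\cap H=H^+$.
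This contradicts $w_\fp(ax)=-1$. Finiteness holds because a nonzero element of
$\fp$ lies in only finitely many $P$.
\end{proof}

\para
Put $\fp^*=\sum e_PP$, summed over the $P$ lying over $\fp$, and extend this to an
additive map $D\mapsto D^*$. For $h\in H$, the difference
$\dv_Sh-(\dv_Ah)^*$ involves only vertical $P$ lying over no element of
$\Pi(A)$. Let $V\subset\Div_G(S)$ be generated by the vertical $G$-prime
divisors, and define
\[
W:=\{f\in Q(S)^\times\mid \dv f\in V\}/HS^\times.
\]
For $Y\subset\Pi(A)$, let $V_Y\subset V$ be generated by the vertical $P$ lying
over no element of $\Pi(A)\setminus Y$. Let $E_Y$ be its image in $\Cl(S)$.

\begin{proposition}\label{compare.prop}
The map $D\mapsto D^*$ induces a homomorphism
\[
\Clgr(A)/\langle Y\rangle\longrightarrow\Cl(S)/E_Y,
\]
whose kernel is a subquotient of $W$.
\end{proposition}

\begin{proof}
We have $(\dv_Ah)^*\equiv\dv_Sh \bmod V_Y$ for $h\in H$, and $\fp^*\in V_Y$ for
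$\fp\in Y$. So the map is well defined. Let $F$ be the group of
$f\in Q(S)^\times$ such that $\dv f\equiv D^*\bmod V_Y$ for some combination $D$ of
elements of $\Pi(A)\setminus Y$. The $\fp^*$ with $\fp\notin Y$ are linearly
independent modulo $V_Y$ by Lemma~\ref{over.lem}, so $f$ determines $D$. Sending
$f$ to the class of $D$ maps $F$ onto the kernel in question. The group $F$
contains $HS^\times$, which is sent to zero, and $F/HS^\times\subset W$.
\end{proof}

\begin{lemma}\label{coprime.lem}
Suppose that $S$ is a UFD, and that each element of $W$ has two representatives
which are coprime elements of $S$. Then $\Clgr(A)\cong W$. Under this
isomorphism, a vertical $G$-prime divisor $Sf$ lies over an element of $\Pi(A)$
whose class corresponds to that of $f$.
\end{lemma}

\begin{proof}
Let $P=Sf$ be vertical. The class of $f$ has a representative $g\in S$ with
$v_P(g)=0$. For some unit $u$, the element $x=ug/f$ lies in $H$. It has
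$v_P(x)=-1$, and $v_{P'}(x)\ge0$ for $P'\ne P$. As $x\notin A$, we have
$w_\fp(x)<0$ for some $\fp$. Lemma~\ref{over.lem} then forces $\fp^*=P$. Thus
$D\mapsto D^*$ is an isomorphism $\Div_G(A)\to V$, and it takes $\dv_Ah$ to
$\dv_Sh$. Since $S$ is a UFD, $V/\dv_S(H)\cong W$.
\end{proof}

\section{Cocycles with values in the unit group}

\para
In this section, $S$ is a $G$-algebra which is a Krull domain with $K=k$.
For $c\in S\otimes k[G]$, a $k$-algebra $R$, and $g\in G(R)$, we have the value
$c(g)\in S\otimes R$. A \emph{cocycle} is a unit $c$ of $S\otimes k[G]$ such that
\[
c(gh)=c(g)\cdot g(c(h))\qquad\text{for all $R$ and all $g,h\in G(R)$}.
\]
If $\dv f$ is stable, then $\partial f$ is a cocycle. We call $c$
\emph{constant} if $c\in 1\otimes k[G]$. This may be tested after extending
scalars to $\bar k$. A constant cocycle is a character.

\begin{lemma}\label{frob.lem}
Let $c$ be a cocycle.
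\begin{description}
\item[(i)] If $G$ is connected, then $c^{q(\bar k\otimes G)}$ is constant.
\item[(ii)] If $S$ is geometrically reduced and some positive power of $c$ is
constant, then $c^{q(G)}$ is constant.
\end{description}
\end{lemma}

\begin{proof}
{\bf(i)} Let $\Omega\supset\bar k$ be an algebraic closure of $Q(S)$, and view $c$
as a unit of $\Omega\otimes k[G]$. Its value at the identity is $1$. On a smooth
connected group over an algebraically closed field, such a unit is a character,
by Rosenlicht's theorem \cite{R}. So the restriction of $c$ to
$(\Omega\otimes G)_{\mathrm{red}}$ is a character, and hence is defined over
$\bar k$. Thus $c-\varphi$ is nilpotent for some $\varphi\in\bar k\otimes k[G]$.
The nilradical of $\Omega\otimes k[G]$ is generated by that of
$\bar k\otimes k[G]$. For $q=q(\bar k\otimes G)$ we therefore get
$c^q=\varphi^q\in(S\cap\bar k)\otimes k[G]=k[G]$.

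{\bf(ii)} Write $c=1\otimes\varphi_0+\sum_{i\ge1}s_i\otimes\varphi_i$, with
$1,s_1,s_2,\dots$ linearly independent over $k$. Let $Z\subset G$ be defined by
the $\varphi_i$ with $i\ge1$. Then $Z(R)=\{g\in G(R)\mid c(g)\in R\}$, so $Z$ is
a subgroup scheme by the cocycle identity. The extension $Q(S)/k$ is regular, so
$S\otimes\bar k$ is a domain. For $g\in G(\bar k)$, a power of $c(g)$ lies in
$\bar k$, and hence so does $c(g)$. Thus $Z(\bar k)=G(\bar k)$, and
$Z\supset G^\flat$. It follows that $\varphi_i^{q(G)}=0$ for $i\ge1$, and
$c^{q(G)}=1\otimes\varphi_0^{q(G)}$.
\end{proof}

The next lemma adapts the averaging argument of finite group cohomology. The
components of $G$ need not have points over $k$, or even over $\ks$.

\begin{lemma}\label{norm.lem}
Let $c$ be a cocycle whose restriction to $G^\circ$ is constant. Then
$c^{m(G)}\partial b$ is constant for some $b\in S^\times$. If this $b$ is a
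semiinvariant, then $c$ is constant.
\end{lemma}

\begin{proof}
Let $\pi$ be the group of connected components of $\ks\otimes G$. It has order
$m=m(G)$. Let $\sigma\in\pi$ and $g\in\sigma(\bar k)$. For points $h$ of $G^\circ$
with values in $\bar k$-algebras, we have $c(gh)=c(g)c(h)$. So
$c|_\sigma\in(S\otimes\ks)\otimes_{\ks}\ks[\sigma]$ becomes a tensor of rank one
over $\bar k$. The rank of a tensor is unchanged by field extension. Hence
\[
c|_\sigma=u_\sigma\otimes\varphi_\sigma,\qquad
u_\sigma\in(S\otimes\ks)^\times,\quad\varphi_\sigma\in\ks[\sigma]^\times,
\]
and the line $\ks u_\sigma$ is determined by $\sigma$. The Galois group of
$\ks/k$ permutes these lines, so it preserves the line spanned by
$\prod_\sigma u_\sigma$. By Galois descent, that line is spanned by some
$b\in S$, which is necessarily a unit.

Let $R$ be a $\bar k$-algebra and $g\in\sigma(R)$. For $\tau\in\pi$, choose
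$h\in\tau(\bar k)$. From $g(c(h))=c(g)^{-1}c(gh)$ we get
$g(u_\tau)\in R^\times u_\sigma^{-1}u_{\sigma\tau}$. Multiplying over $\tau$ gives
$g(b)\in R^\times u_\sigma^{-m}b$. Hence $c(g)^mg(b)/b\in R^\times$, and
$c^m\partial b$ is constant.

If $b$ is a semiinvariant, then $c^m$ is constant, so $u_\sigma^m\in\ks$. The
integral closure of $\ks$ in $S\otimes\ks$ is Galois stable. So it is spanned by
elements of $S$ integral over $k$, and equals $\ks$. Thus $u_\sigma\in\ks$ for
all $\sigma$, and $c$ is constant.
\end{proof}

\begin{proposition}\label{cocycle.prop}
Let $c$ be a cocycle, and $n=m(G)q(K'\otimes G^\circ)$. Then
$c^n\partial b\in X(G)$ for some $b\in S^\times$. If every unit of $S$ is a
semiinvariant, then $c^{q(K'\otimes G)}\in X(G)$.
\end{proposition}

\begin{proof}
Put $c_1=c^{q(K'\otimes G^\circ)}$. Its restriction to $G^\circ$ is constant by
Lemma~\ref{frob.lem}, so the first assertion follows from Lemma~\ref{norm.lem}.
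If all units are semiinvariants, the same lemma shows that $c_1$ is constant.
For $K'=\bar k$ this is the second assertion, since
$q(\bar k\otimes G^\circ)=q(\bar k\otimes G)$. For $K'=k$, apply
Lemma~\ref{frob.lem} {\bf(ii)} to $G$.
\end{proof}

\section{Class groups of rings generated by semiinvariants}

In this section, $S$ is a $G$-algebra which is a Krull domain.

\begin{lemma}\label{K.lem}
If $G$ is smooth and connected, or if every unit of $S$ is a semiinvariant of
$G$, then $K\subset S^G$.
\end{lemma}

\begin{proof}
In the first case, $K$ is a $G$-subalgebra by \cite[Lemma~4.11]{H}. So it is a
union of $G$-stable finite extensions of $k$, on which $G$ acts trivially by
\cite[Lemma~2.18]{H}. In the second case, let $a\in K\setminus k$. Both $a$ and
$1+a$ are semiinvariants. As the sum of the weight spaces is direct, $a$ has
trivial weight.
\end{proof}

\begin{theorem}\label{main.thm}
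Assume that $K\subset S^G$. Let $\Lambda$ be a subgroup of $X(K\otimes G)$, and
$A=S_\Lambda$. Let $\Gamma$ be a set of vertical $G$-prime divisors whose classes
generate $\Mv$. Let $C_\Gamma\subset\Clgr(A)$ be generated by those $P\cap A$
$(P\in\Gamma)$ which belong to $\Pi(A)$. Put $n=m(G)q(K'\otimes G^\circ)$. Then
$n\cdot(\Clgr(A)/C_\Gamma)$ is a subquotient of $X(K\otimes G)/\Lambda$, and so is
$nW$. If every unit of $S$ is a semiinvariant, this also holds with
$n=q(K'\otimes G)$.
\end{theorem}

\begin{proof}
Since $K\subset S^G$, we may replace $k$ by $K$ and $G$ by $K\otimes G$.

Let $F$ be the group of semiinvariants $f\in Q(S)^\times$ with $\dv f\in V$, and
$W'$ its image in $W$. Suppose that $f\in F$ has weight in $\Lambda$. Every
vertical $G$-prime divisor meets $H^+$, so $af\in S$ for some $a\in H^+$. Then
$af\in H^+$, and $f\in H$. Hence $W'$ is a quotient of the image of $F$ in
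$X(G)/\Lambda$. Now let $f\in Q(S)^\times$ be any element with $\dv f\in V$.
By Proposition~\ref{cocycle.prop} applied to $\partial f$, we have $bf^n\in F$
for some $b\in S^\times$. Thus $nW\subset W'$, and $nW$ is a subquotient of
$X(G)/\Lambda$.

Put $Y=\{P\cap A\mid P\in\Gamma\}\cap\Pi(A)$. Then $\Gamma\subset V_Y$, so
$E_Y=\Mv$. The homomorphism of Proposition~\ref{compare.prop} is therefore zero,
and $\Clgr(A)/C_\Gamma$ is a subquotient of $W$. Hence
$n\cdot(\Clgr(A)/C_\Gamma)$ is a subquotient of $nW$.
\end{proof}

\begin{corollary}\label{smooth.cor}
Let $G$ be smooth with $X(G)=X(K\otimes G)$. Suppose that $G$ is connected, or
that every unit of $S$ is a semiinvariant. Let $A=S_G$, and let $\Gamma$ be as in
the theorem.
\begin{description}
\item[(i)] $\Clgr(A)=C_\Gamma$.
\item[(ii)] {\rm(cf.~\cite{W})} $\Clgr(A)$ is isomorphic to the subgroup of
$\Cl(S)/E_\emptyset$ generated by the $\fp^*$.
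\item[(iii)] Let $X(G)$ be torsion free, as it is for connected $G$. Then $A$ is
a UFD if and only if each $P\cap A$ $(P\in\Gamma)$ of height one is principal.
\end{description}
\end{corollary}

\begin{proof}
By Lemma~\ref{K.lem}, the theorem applies, with $n=1$. This gives {\bf(i)} and
$W=0$. Now {\bf(ii)} is Proposition~\ref{compare.prop} for $Y=\emptyset$, and
{\bf(iii)} follows from {\bf(i)} and (\ref{A.par}).
\end{proof}

\para\label{recover.par}
We deduce Theorem~\ref{H.thm}. Under its hypotheses, let $P$ be a vertical
$G$-prime divisor, and write $P=\sum_in_iP_i+\dv f$ with distinct
$P_i\in\Gamma$. By Proposition~\ref{cocycle.prop} over $K$, we may take $f$ to be
a semiinvariant. Then $f\in Q(A)$. If $P_i\cap A=0$, then $v_{P_i}$ vanishes on
$Q(A)^\times$, so $n_i=0$. Thus the vertical members of $\Gamma$ generate $\Mv$,
and Corollary~\ref{smooth.cor} {\bf(iii)} applies.

\medskip
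As $X(K\otimes G)\subset X(\bar k\otimes G)$, the following answers
\cite[Question~1.2]{H}. It was proved in \cite[Lemma~4.29]{H} when $G(K)$ is
dense in $K\otimes G$.

\begin{corollary}\label{question.cor}
Let $G$ be smooth with $X(K\otimes G)=0$. If $S$ is a UFD and
$S^\times\subset S^G$, then $S^G$ is a UFD.
\end{corollary}

\begin{proof}
Take $\Gamma=\emptyset$ in Corollary~\ref{smooth.cor} {\bf(iii)}.
\end{proof}

\section{Optimality and the converse of Popov's theorem}

\para\label{B.par}
The construction of this section extends the example \cite[(6.2)]{H} for the
group of order three. Let $G$ act on $k[G]$ by $(gb)(x)=b(g^{-1}x)$. We use a
finite dimensional $G$-subalgebra $B$ of $k[G]$ of one of two types.
\begin{description}
\item[(I)] $B=k[G/(G^\circ)^\flat]$. Put $G_1=G^\circ$, $r=m(G)$, and
$d=q(G^\circ)$.
\item[(II)] $d$ is a divisor of $q(G)$, and $B$ is the $k$-span of the
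$(q(G)/d)$th powers in $k[G/G^\flat]$. Put $G_1=G$ and $r=1$.
\end{description}
In both cases $B=B_0\times B'$, where $B_0$ is a local subalgebra of $k[G_1]$
with residue field $k$, and $B'$ vanishes on $G_1$. Let $\fm$ be the maximal
ideal of $B_0$. The fiber of $G_1\to G_1/G_1^\flat$ over the base point is
$G_1^\flat$. So the maximal ideal of $k[G_1/G_1^\flat]$ generates the ideal of
$G_1^\flat$ in $k[G_1]$. It follows that $d$ is the least power of $p$ with
$t^d=0$ for all $t\in\fm$.

Let $U=\Sym B^*$ be the ring of polynomial functions on $B$, and $\nu\in U^G$ the
norm form of the algebra $B$. There are exactly $r$ algebra maps
$\eps_1,\dots,\eps_r:B\to\bar k$, where $\eps=\eps_1\in B^*$ is evaluation at the
identity. The group $G(\bar k)/G_1(\bar k)$ permutes them simply transitively.
They are the prime factors of $\nu$ in $\bar k\otimes U$. So a unit of
$\bar k\otimes U[1/\nu]$ has the form
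\[
u=\lambda\eps_1^{a_1}\cdots\eps_r^{a_r}\qquad(\lambda\in\bar k^\times,\ a_j\in\Z).
\]
The degree zero part $U[1/\nu]_0$ is a localization of the polynomial ring
$U[1/\eps]_0$, and is equal to it in case {\bf(II)}.

\begin{lemma}\label{units.lem}
\begin{description}
\item[(i)] Let $u$ as above be invariant under a closed subgroup scheme $L$ of
$G_1$. Let $a_1=sa'$, with $s$ a power of $p$ and $a'\ne0$ in $k$. Then $t^s$
vanishes on $L$ for all $t\in\fm$.
\item[(ii)] The semiinvariant units of $U[1/\nu]$ are invariant, and their
degrees form the group $rd\,\Z$.
\end{description}
\end{lemma}

\begin{proof}
{\bf(i)} Let $x$ be a variable, and $b=(x+t,1)$, a unit of
$B\otimes k[x^{\pm1}]$. For any point $g$ of $L$, we have
$g^{-1}b=(x+g^{-1}t,1)$, so $u(g^{-1}b)=\lambda(x+t(g))^{a_1}$. By invariance,
$(1+t^sx^{-s})^{a'}=1$ in $k[L][x^{\pm1}]$. The coefficient of $x^{-s}$ is
$a't^s$.

{\bf(ii)} Evaluating at the $G$-fixed point $1\in B$ shows that a semiinvariant
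unit $u$ is invariant. Its exponents $a_j$ are then all equal, and $d$ divides
$a_1$ by {\bf(i)} with $L=G_1$. So $\deg u\in rd\,\Z$. In case {\bf(II)}, the
unit $\eps^d$ is invariant, since $b^d=\eps(b)^d$ for $b\in B\otimes R$ and any
$k$-algebra $R$. In case {\bf(I)}, apply Proposition~\ref{cocycle.prop} to the
ring $U[1/\nu]_0$ and its cocycle $\partial\eps$. This gives a unit $b$ of degree
zero such that $b\eps^{rd}$ is a semiinvariant.
\end{proof}

\begin{theorem}\label{range.thm}
Let $\Theta$ be an abelian group.
\begin{description}
\item[(i)] If $m(G)q(G^\circ)\Theta=0$, then $\Theta\cong\Clgr(S_G)$ for a
$G$-algebra $S$ which is a localization of a polynomial ring over $k$.
\item[(ii)] If $q(G)\Theta=0$, then $\Theta\cong\Clgr(S_G)$ for a $G$-algebra $S$
which is a polynomial ring over $k$.
\end{description}
If $\Theta$ is finite, then $S$ can be taken finitely generated.
\end{theorem}

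\begin{proof}
By Pr\"ufer's theorem on groups of bounded exponent,
$\Theta=\bigoplus_{i\in I}\Z/d_i\Z$. We take $I$ finite if $\Theta$ is finite.
For {\bf(i)}, let each $B_i$ be the algebra of type {\bf(I)}. For {\bf(ii)}, let
$B_i$ be of type {\bf(II)} with $d=d_i$. Let $U_i$, $\nu_i$ and
$\eps_{(i)}\in B_i^*$ be the corresponding $U$, $\nu$ and $\eps$.

\emph{Step 1: the construction.}
For $a\in\Z^{(I)}$, write $\eps^a=\prod_i\eps_{(i)}^{a_i}$. If $0\le a_i\le d_i$
for all $i$, let $V_{a,0},V_{a,1},V_{a,2}$ be three copies of the $G$-module
$V_a=\bigotimes_iB_i^{\otimes a_i}$. Put
\[
T=\bigotimes_iU_i\otimes\Sym\Bigl(\bigoplus_{a,j}V_{a,j}\Bigr).
\]
This is a polynomial ring with a linear action of $G$. Grade it by $\Z^{(I)}$,
placing $B_i^*$ in the degree of the $i$th basis vector $e_i$, and $V_{a,j}$ in
degree zero. Multiplication maps the canonical invariant of
$V_a^*\otimes V_{a,j}$ to an element $F_{a,j}\in T^G$ of degree $a$.

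Put $f_{a,j}=F_{a,j}/\eps^a$. Choose a basis of $B_i$ consisting of $1$ and a
basis of $\Ker\eps_{(i)}$, and use the product basis of $V_{a,j}$. Then $f_{a,j}$
is linear in this basis, and the coefficient of $1\otimes\cdots\otimes1$ is $1$.
So the $f_{a,j}$ form part of a system of variables of
$T[1/\nu_i\mid i\in I]$ over $\bigotimes_iU_i[1/\nu_i]$.

Let $T'$ be obtained from $T$ by inverting all the $\nu_i$ and, in case
{\bf(i)}, all the $F_{d_ie_i,0}$. Let $S=T'_0$. It is a $G$-algebra of the
required kind, and is finitely generated if $I$ is finite. For each $a$, the
elements $f_{a,1}$ and $f_{a,2}$ are coprime in $S$.

\emph{Step 2: semiinvariant units.}
A unit of $T'$ is a product of units $u_i$ of the rings $U_i[1/\nu_i]$ and of
powers of the inverted $F_{d_ie_i,0}$. If it is a semiinvariant, then so is
$\prod_iu_i$. Evaluating at $1\in B_j$ for all $j\ne i$, we see that each $u_i$ is
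a semiinvariant. By Lemma~\ref{units.lem} {\bf(ii)}, the degrees of the
semiinvariant units of $T'$ form the group $\bigoplus_id_i\Z$, in both cases.

\emph{Step 3: the group $W$.}
Let $f\in S\setminus\{0\}$ have a stable divisor. Then $T'f\cap T$ is a stable
ideal of $T$. It is generated by $F=uf$ for some unit $u$ of $T'$, because $T$ is
a UFD. As $\omega(F)\in TF\otimes k[G]$ and the action preserves the total degree
of $T$, we have $\omega(F)\in kF\otimes k[G]$. So $uf$ is a semiinvariant. Put
\[
\theta(f)=\deg u\in\Z^{(I)}\big/\textstyle\bigoplus_id_i\Z=\Theta.
\]
By Step~2, any unit $u$ making $uf$ a semiinvariant gives the same value. Also by
Step~2, $\theta(f)=0$ if and only if $u$ can be taken of degree zero. This means
that $f\in S^\times H^+$, where $\Lambda=X(G)$.

Take $n>0$ with $n\Theta=0$. As $\theta$ turns products into sums,
$f^n\in S^\times H^+$ for all $f$ as above. In particular, all $G$-prime divisors
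are vertical, and $\theta$ induces a homomorphism $W\to\Theta$. It is injective,
because $f/g$ and $fg^{n-1}\in S$ have the same class in $W$. Finally,
$\theta(f_{a,1})=\theta(f_{a,2})$ is the class of $a$. Hence $W\cong\Theta$, and
Lemma~\ref{coprime.lem} gives $\Clgr(S_G)\cong\Theta$.
\end{proof}

When $\Lambda$ has torsion, the vanishing of $\Clgr(S_\Lambda)$ is not the same as
factoriality. We now treat factoriality itself.

\begin{lemma}\label{test.lem}
Let a group scheme $N$ act on a UFD $S$. Let $f_1,f_2$ and $g_1,g_2$ be two pairs
of coprime nonzero elements with all $f_ig_j\in S^N$. If $S^N$ is a UFD, then
$uf_1\in S^N$ for some $u\in S^\times$.
\end{lemma}

\begin{proof}
Write $f_1/f_2=a/b$ with $a,b$ coprime in $S^N$. Then $a=uf_1$ with $u\in S$.
From $(f_1g_j)b=(f_2g_j)a$ we see that $a$ divides $f_1g_j$. So $u$ divides both
$g_1$ and $g_2$.
\end{proof}

\begin{theorem}\label{class.thm}
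Let $\Lambda$ be a subgroup of $X(G)$, and $N=\bigcap_{\chi\in\Lambda}\Ker\chi$.
These conditions are equivalent:
\begin{description}
\item[(a)] $S_\Lambda$ is a UFD for every $G$-algebra $S$ which is a
geometrically integral UFD.
\item[(b)] The same holds for every such $S$ of finite type over $k$.
\item[(c)] $X(N)=0$ and $N\subset(G^\circ)^\flat$.
\end{description}
\end{theorem}

\begin{proof}
{\bf(c)$\Rightarrow$(a)}. Put $G_0=(G^\circ)^\flat$. Then $m(G_0)=q(G_0)=1$. The
kernel of a torsion character of $G_0$ has the same dimension as the irreducible
scheme $G_0$. So it has the same underlying space, and equals $G_0$. Thus
$X(G_0)$ is torsion free. As $K=K'=k$, Theorem~\ref{main.thm} shows that
$S_{G_0}$ is a UFD. Every character of $G_0$ is trivial on $N$, so
$S_\Lambda\subset S_{G_0}\subset S^N=S_\Lambda$.

{\bf(a)$\Rightarrow$(b)} is clear.

{\bf(b)$\Rightarrow$(c)}. Let $\chi\in X(N)$. The evaluation map
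$\operatorname{ind}_N^G\chi^{-1}\to\chi^{-1}$ is surjective, since it restricts
the sections of a line bundle on the affine scheme $G/N$ to a fiber. Dualizing a
suitable finite dimensional submodule, we obtain a $G$-module $M$ containing an
$N$-semiinvariant of weight $\chi$. Choose $M'$ similarly for $\chi^{-1}$. Apply
Lemma~\ref{test.lem} to the four resulting linear forms in the polynomial ring
$\Sym(M\oplus M\oplus M'\oplus M')$. It shows that $\chi$ is trivial.

Next take $B$ of type {\bf(I)}, and $S=U[1/\nu]_0\otimes\Sym(B\oplus B)$. Let
$F_1,F_2$ be the canonical invariants of $B^*\otimes B$ for the two copies of $B$.
Let $u_0\in U[1/\nu]$ be an invariant unit of degree $n=rd$. Apply
Lemma~\ref{test.lem} to $f_j=F_j/\eps$ and $g_j=\eps F_j^{n-1}/u_0$. It yields an
$N$-invariant unit of $U[1/\nu]$ of degree $-1$. Write it as
$\lambda\prod_j\eps_j^{a_j}$, so that $\sum_ja_j=-1$. The image of $N(\bar k)$ in
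$G(\bar k)/G^\circ(\bar k)$ permutes the $\eps_j$ freely and preserves the
exponents. Its order therefore divides $\sum_ja_j$, and $N\subset G^\circ$. Some
$a_j$ is nonzero in $k$. As $N$ is normal, we may translate the unit by an
element of $G(\bar k)$ and assume that $j=1$. By Lemma~\ref{units.lem} {\bf(i)},
$\fm$ vanishes on $N$. That is, $N\subset(G^\circ)^\flat$.
\end{proof}

\begin{corollary}\label{converse.cor}
\begin{description}
\item[(i)] $S^G$ is a UFD for every $G$-algebra UFD $S$ with
$S^\times\subset S^G$ if and only if $G$ is smooth and $X(\bar k\otimes G)=0$.
\item[(ii)] $S^G$ is a UFD for every such $S$ which is geometrically integral if
and only if $G=G^\flat$ and $X(G)=0$.
\end{description}
Both statements remain true if the condition $S^\times\subset S^G$ is omitted and
connectedness is added to the conditions on $G$.
\end{corollary}

\begin{proof}
The `if' parts follow from Lemma~\ref{K.lem} and Theorem~\ref{main.thm}. For the
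`only if' part of {\bf(ii)}, the polynomial ring in the preceding proof gives
$X(G)=0$. Then Theorem~\ref{range.thm} {\bf(ii)} gives $q(G)=1$, that is,
$G=G^\flat$. Without the condition on units, Theorem~\ref{range.thm} {\bf(i)}
also gives $m(G)=1$. For {\bf(i)}, apply this to $\bar k\otimes G$, whose algebras
are $G$-algebras with the same invariants.
\end{proof}

\section{Examples}

\para\label{SL2.par}
Hypothesis {\bf(ii)} cannot simply be deleted from Theorem~\ref{H.thm}. Grade
$T=k[x_i,y_i,a_i,b_i\mid i=1,2]$ by $\Z^2$, with
$\deg y_i=-\deg x_i=(1,0)$ and $\deg a_i=-\deg b_i=(0,1)$. Let $G=SL_2$ act on
$kx_1+kx_2$ in the standard way, fixing the other variables. Then
$S=T_0=k[x_iy_j,a_ib_j]$ is a normal domain of finite type. The ring
$A=S_G=k[a_ib_j]$ is not a UFD.

Every degree contains two coprime monomials. So Lemma~\ref{coprime.lem} applies
to the action of $\mathbb G_m^2$ on $T$, with $\Lambda=0$. It shows that
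$\Cl(S)\cong\Z^2$, and that a homogeneous prime element $f$ of $T$ gives a height
one prime $Tf\cap S$ of class $\deg f$. The elements $y_1$ and $a_1y_1+a_2y_2$
thus give $G$-stable primes whose classes $(1,0)$ and $(1,1)$ generate $\Cl(S)$.
Both primes meet $A$ in zero. Hence all the hypotheses of Theorem~\ref{H.thm}
other than {\bf(ii)} hold.

\para
Theorem~\ref{main.thm} needs the condition $K\subset S^G$. We modify
\cite[(6.4)]{H}. Let $k=\mathbb R$, $G=O(2)$, and $S=\mathbb C[x,y,s,t]$. Let the
rotation $z$, with $|z|=1$, multiply $x,y$ by $z$ and $s,t$ by $z^{-1}$. Let a
fixed reflection conjugate the coefficients. Then $K=\mathbb C$, and
$X(G)=X(K\otimes G)=\{1,\det\}$. However, $S_G=\mathbb C[xs,xt,ys,yt]$, and the
class of its homogeneous prime $(xs,xt)$ has infinite order.

\para
Here is a small case of the construction in section~5. Let $p=2$ and
$S=k[z,x_1,y_1,x_2,y_2]$. The derivation
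$D=z^2\partial_z+x_1\partial_{y_1}+x_2\partial_{y_2}$ has $D^2=0$, so it defines an
action of $G=\alpha_2$. For $f_j=x_j+zy_j$ we have $Df_j=zf_j$. By
Lemma~\ref{test.lem} with $g_j=f_j$, the ring $S^G$ is not a UFD, although $G$ is
connected and has no nontrivial character.

\para\label{imperfect.par}
Let $k=\mathbb F_p(s,t)$, and let $G\subset\mathbb G_a^3$ be defined by
$y^p=sx^p$ and $z^p=tx^p$. The ring $k[G]$ is free over $k[x]$, and its generic
fiber is the field $k(s^{1/p},t^{1/p})(x)$. So $G$ is reduced and connected, but
not smooth. It has no nontrivial character over any extension field. By
Corollary~\ref{converse.cor}, $S^G$ is a UFD for every geometrically integral
$G$-algebra UFD $S$.

Now take Mac Lane's field $L=k(a,b)(c)$, where $a,b$ are variables and
$c^p=sa^p+tb^p$. The field $k$ is algebraically closed in $L$. Otherwise
$L=k_1(a,b)$ with $[k_1:k]=p$, and $c=s^{1/p}a+t^{1/p}b$ would force
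$s^{1/p},t^{1/p}\in k_1$, which is impossible. The additive function $ay+bz-cx$
on $L\otimes G$ is nonzero and nilpotent, so $q(L\otimes G)\ge p$. By
Theorem~\ref{range.thm}, $G$ acts on a polynomial ring $S$ over $L$ with
$\Cl(S^G)\cong\Z/p\Z$. Here $K=k$ and $m(G)=q(G)=1$. Thus $K'$ cannot be replaced
by $K$ in Theorem~\ref{main.thm}.

\end{document}
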